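\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{keywords}{\par\medskip\noindent\textbf{Keywords:}\ }{\par}
\newenvironment{AMS}{\par\medskip\noindent\textbf{2020 Mathematics Subject Classification:}\ }{\par}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\dist}{dist}
\title{Dirac's long-cycle theorem for systems of $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G=(G_1,\ldots,G_m)$ be a system of $2$-connected graphs on the same
$n$ vertices, each of minimum degree at least $d\ge2$. We prove that if
$m=n$, then $\G$ contains a rainbow cycle of length at least
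$\min\{2d,n\}$. This extends Dirac's long-cycle theorem to graph systems,
with the same sharp bound, for all $n$ and $d$. The conclusion also holds
whenever $m\ge 3n/(d+1)+6d$, while for $n\ge2d$ at least
$\max\{2d,3\lfloor n/(d+1)\rfloor\}$ members are needed. Thus the required
number of members is determined up to a constant factor for all $d\le n/2$,
and asymptotically for $d=o(\sqrt n)$. We also show that $n-1$ members join
any two vertices by a rainbow path of length at least $d$, extending a
theorem of Erd\H{o}s and Gallai. The proofs use maximal rainbow vines, growth
estimates for trapped vertex sets, and an equality analysis that reuses the
colors of discarded edges.
\end{abstract}

\begin{keywords}
graph system, rainbow cycle, circumference, minimum degree,
$2$-connected graph, vine
\end{keywords}

\begin{AMS}
05C38, 05C35, 05C40
\end{AMS}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges.
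A \emph{graph system} $\G=(G_1,\ldots,G_m)$ is a list of graphs, its
\emph{members}, that share one vertex set $V$. The indices $1,\ldots,m$ are
called \emph{colors}. A graph on a subset of $V$ is \emph{rainbow} if its
edges can be taken from pairwise different members. The length of a path or
cycle is its number of edges.

Dirac's 1952 paper \cite{Dirac} contains two basic theorems on cycles.
The first says that a graph of order $n\ge3$ and minimum degree at least
$n/2$ is Hamiltonian. The second covers every value of the minimum degree:
a $2$-connected graph of order $n$ and minimum degree at least $d$ has a
cycle of length at least
\[
 \min\{2d,n\}.
\]
Joos and Kim \cite{JoosKim} asked in general which conditions on the members
of a system force a rainbow subgraph. We answer the instance of their
question that corresponds to Dirac's second theorem: do $n$ graphs, each
satisfying its hypothesis, contain a rainbow cycle of length at least
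$\min\{2d,n\}$?

The rainbow form of the first theorem was conjectured in \cite{ADGMS},
proved asymptotically by Cheng, Wang and Zhao \cite{CWZ}, and proved exactly
by Joos and Kim \cite{JoosKim}. Their theorem states that $n$ graphs on the
same $n\ge3$ vertices, each of minimum degree at least $n/2$, contain a
rainbow Hamilton cycle. Recently Li, Li, Wang and Wei \cite{LLWW} and Zhang
and You \cite{ZhangYou} showed that Ore's condition on each member is
enough. The survey \cite{Survey} describes many related results.

Below the Hamiltonian threshold, the results known to us concern degrees
close to $n/2$. Cheng and Staden \cite{ChengStaden} proved a stability
theorem at minimum degree $(1/2-o(1))n$. Cheng, Sun, Wang and Wei \cite{CSWW}
described the systems of minimum degree at least $n/2-1$ that have no rainbow
Hamilton cycle. Closest to our question, Chen and Chen
\cite[Theorem~1.6]{ChenChen} found a rainbow cycle of length at least $n-1$
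in systems of $2$-connected graphs satisfying a local Ore condition. Their
theorem includes the case $n=2d+1$.

In what follows $n=|V|\ge3$. We write $N_c(v)$ for the neighborhood of $v$ in
$G_c$, and put
\[
 \delta(v)=\min_c|N_c(v)|.
\]
Our first result says that a longest rainbow cycle can miss two or more
vertices only if one of the missed vertices has small degree.

\begin{theorem}[Low-degree obstruction]\label{thm:obstruction}
Let $\G=(G_1,\ldots,G_n)$ be a system of $2$-connected graphs on $n$
vertices, and let $C$ be a longest rainbow cycle. If $C$ has length
$\ell\le n-2$, then some vertex $v\notin V(C)$ satisfies
$\delta(v)\le\ell/2$.
\end{theorem}

Such a system always has a rainbow cycle. Indeed, $n-1$ connected members
give a rainbow spanning tree greedily, and the last member has an edge
outside that tree. Theorem~\ref{thm:obstruction} now answers the question.

\begin{corollary}[Rainbow long-cycle theorem]\label{cor:dirac}
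Let $\G=(G_1,\ldots,G_n)$ be a system of $2$-connected graphs on $n$
vertices, each of minimum degree at least $d$. Then $\G$ contains a rainbow
cycle of length at least $\min\{2d,n\}$.
\end{corollary}

For $n\le2d$ this is the theorem of Joos and Kim. For $n\ge2d+1$, a longest
rainbow cycle of length $\ell\le2d-1$ would satisfy $\ell\le n-2$ and
$\ell/2<d$, which Theorem~\ref{thm:obstruction} forbids. The length cannot be
improved, as identical copies of $K_{d,n-d}$ show for $n\ge2d\ge4$.

When $d$ is small compared with $n$, one may hope to use fewer than $n$
members. The number cannot depend on $d$ alone, since all cycles of length at
least $2d$ may be very long. Our second result gives its correct order.

\begin{theorem}[Long cycles from few members]\label{thm:few}
Let $d\ge2$, and let $\G=(G_1,\ldots,G_m)$ be a system of $2$-connected
graphs on $n$ vertices, each of minimum degree at least $d$. If
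\[
 m\ge\frac{3n}{d+1}+6d,
\]
then $\G$ contains a rainbow cycle of length at least $\min\{2d,n\}$.
\end{theorem}

For $n\ge2d\ge4$, let $\mu(n,d)$ be the least $m$ such that every system of
$m$ graphs on $n$ vertices, each $2$-connected with minimum degree at least
$d$, has a rainbow cycle of length at least $2d$. The two results above and a
construction in Section~\ref{sec:few} give the following bounds.

\begin{corollary}[The required number of members]\label{cor:mu}
For $n\ge2d\ge4$,
\[
 \max\Bigl\{2d,\;3\Bigl\lfloor\frac n{d+1}\Bigr\rfloor\Bigr\}
 \le\mu(n,d)\le
 \min\Bigl\{n,\;\Bigl\lceil\frac{3n}{d+1}\Bigr\rceil+6d\Bigr\}.
\]
In particular, $\mu(n,d)=\Theta(d+n/d)$, and $\mu(n,d)\sim3n/(d+1)$ when
$d=o(\sqrt n)$.
\end{corollary}

Erd\H{o}s and Gallai \cite{ErdosGallai} proved that two vertices of a
$2$-connected graph are joined by a path of length at least $d$ if all other
vertices have degree at least $d$. This theorem also extends to systems.

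\begin{theorem}[Long rainbow paths with prescribed ends]\label{thm:path}
Let $2\le t\le d$, and let $\G=(G_1,\ldots,G_m)$ be a system of
$2$-connected graphs on $n$ vertices with $m\ge n-1-(d-t)$. Let $x\ne y$,
and suppose that $\delta(v)\ge d$ for all $v\notin\{x,y\}$. Then $\G$
contains a rainbow $x$--$y$ path of length at least $t$. In particular,
$n-1$ members give a path of length at least $d$.
\end{theorem}

Dirac's argument fixes a long path and then uses $2$-connectivity to add a
sequence of overlapping detours, now called a vine; see
\cite{BondyLocke}, and see \cite{KLM} for a hypergraph version of the
argument. In a graph system, the long path may leave no colors for the
detours. We therefore grow the path and the vine together. Each detour costs
one color, but it also adds a vertex to the final cycle, and these effects
cancel. This proves Theorem~\ref{thm:path} and leaves only equality cases in
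Theorem~\ref{thm:obstruction}. To exclude them we use the two-color insertion
count from \cite{JoosKim} and two devices that appear in
\cite[Lemmas~2.1 and~4.1]{ChenChen}: reusing the color of a deleted edge, and
recoloring a terminal edge at equality to control one more color at its end.

Section~\ref{sec:tools} introduces the growth estimates and vines and proves
Theorem~\ref{thm:path}. Section~\ref{sec:ears} applies these tools to a
longest rainbow cycle. Theorem~\ref{thm:obstruction} is proved in
Section~\ref{sec:obstruction}. Theorem~\ref{thm:few} and
Corollary~\ref{cor:mu} are proved in Section~\ref{sec:few}.

\section{Rainbow growth and vines}\label{sec:tools}

An edge of $G_c$ is a \emph{$c$-edge}, and its ends are
\emph{$c$-neighbors}. For a set $\Lambda$ of colors, a graph is
\emph{$\Lambda$-rainbow} if it has a rainbow coloring with colors from
$\Lambda$. When we fix a rainbow graph we also fix its coloring, and an edge
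keeps its color unless we say otherwise.

In this section every member is $2$-connected, $\Gamma$ is a set of colors,
and $V=B\sqcup W$, where
\[
 |B|\ge2,\qquad W\ne\varnothing,\qquad \delta(v)\ge d\ge2\quad(v\in W).
\]
An \emph{ear} is a path of length at least two with both ends in $B$ and all
internal vertices in $W$.

\subsection{Trapped sets}

If rainbow paths cannot leave a set, then the set is large. Both lemmas below
grow a set one color at a time, as in the rainbow path argument of Aharoni,
Kotlar and Ziv \cite{AKZ}. In both, $U\subseteq W$ and $x\in V\setminus U$.
Note that $V\setminus(U\cup\{x\})$ is nonempty because $|B|\ge2$.

\begin{lemma}[Trapped growth]\label{lem:growth}
Let $v\in U$, and let $\Lambda$ be a nonempty set of colors. Suppose that no
$\Lambda$-rainbow path from $v$ ends outside $U\cup\{x\}$ and has all its
other vertices in $U$. Then at least $d+|\Lambda|-1$ vertices, including $v$,
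can be reached from $v$ by $\Lambda$-rainbow paths inside $U$.
\end{lemma}

\begin{proof}
Write $\Lambda=\{c_1,\ldots,c_r\}$, and put
\[
 R_0=\{v\},\qquad
 R_i=\bigl(R_{i-1}\cup N_{c_i}(R_{i-1})\bigr)\setminus\{x\}.
\]
By induction and the hypothesis, $R_i\subseteq U$, and each vertex of $R_i$
is reached from $v$ by a $\{c_1,\ldots,c_i\}$-rainbow path inside $R_i$.
The degree condition gives $|R_1|\ge d$. Since $G_{c_i}-x$ is connected,
every later step adds a vertex.
\end{proof}

The next lemma is needed only in Section~\ref{sec:few}. It is a rainbow form
of the three-layer count that bounds the diameter of a graph in terms of its
minimum degree \cite{EPPT}.

\begin{lemma}[Three-layer growth]\label{lem:layers}
Let $\Lambda$ be a set of colors, one of which joins $x$ to $U$. Suppose that
no $\Lambda$-rainbow path of length at least two starts at $x$, ends outside
$U$, and has all its internal vertices in $U$. Then
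\[
 |\Lambda|\le\frac{3|U|}{d+1}+2.
\]
\end{lemma}

\begin{proof}
Let $r=|\Lambda|$ and $R_0=\{x\}$, and write
$\partial_cR=(N_c(R)\cap U)\setminus R$. For $i=1,\ldots,r$, choose
$c_i\in\Lambda\setminus\{c_1,\ldots,c_{i-1}\}$ so that
$L_i=\partial_{c_i}R_{i-1}$ is as large as possible, and put
$R_i=R_{i-1}\cup L_i$. Each $w\in L_i$ is reached from $x$ by a
$\{c_1,\ldots,c_i\}$-rainbow path inside $R_i$. Hence
$N_{c_j}(w)\subseteq U\cup\{x\}$ for $j>i$. The layer $L_1$ is nonempty by
hypothesis. Each later layer $L_i$ is nonempty because $G_{c_i}-x$ is
connected.

Let $2\le i<r$, and put $c=c_{i+1}$ and $M=\partial_cR_{i-2}$. Then
$|M|\le|L_{i-1}|$. If some $w\in L_{i-1}$ lies outside $M$, then $w$ and all
its $c$-neighbors lie in $L_{i-1}\cup\partial_cR_{i-1}$, a set of size at
most $|L_{i-1}|+|L_i|$. Otherwise $M=L_{i-1}$. Then any $w\in L_i$ lies
outside $M$, so $w$ and all its $c$-neighbors lie in
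$L_{i-1}\cup L_i\cup L_{i+1}$. In both cases
\[
 |L_{i-1}|+|L_i|+|L_{i+1}|\ge d+1.
\]
Therefore $|U|\ge(d+1)\lfloor r/3\rfloor$.
\end{proof}

\subsection{Vines and their ears}

A \emph{stem} is a path $P=u_0u_1\cdots u_q$ with $q\ge1$, $u_0\in B$ and
$u_1,\ldots,u_q\in W$. We write $P[i,j]$ for the subpath $u_i\cdots u_j$ and
for its vertex set. The vertex $u_j$ has \emph{position} $j$, and every
vertex of $B\setminus\{u_0\}$ has position $-1$.

A \emph{vine} $(P;f_1,\ldots,f_h)$ consists of a stem and $h\ge1$ further
edges, called \emph{links}. The link $f_i$ joins a vertex of position $p_i$
to $u_{q_i}$. With $q_{-1}=-1$ and $q_0=0$, we require
\begin{equation}\label{eq:vine}
 q_{i-2}\le p_i<q_{i-1}<q_i\quad(1\le i\le h),\qquad q_h=q.
\end{equation}
Thus $p_1=-1$. We denote the end of $f_1$ in $B$ by $u_{-1}$, and put
$y_i=u_{q_i}$ for $-1\le i\le h$. A vine with one link is simply an ear.

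Every vine contains an ear $E$, constructed as follows. Start with
$E_1=u_0\cdots u_{q_1}u_{-1}$. For $i\ge2$, obtain $E_i$ from $E_{i-1}$ by
replacing the subpath $P[p_i,q_{i-1}]$ with
\[
 u_{p_i}\,u_{q_i}\,u_{q_i-1}\cdots u_{q_{i-1}}.
\]
This is possible because, by induction, $E_{i-1}$ contains the subpath
$P[q_{i-2},q_{i-1}]$ and no vertex of larger position. We call $E=E_h$
\emph{the ear of the vine}. The construction gives two properties.
\begin{enumerate}
\item[(V1)] $E$ contains all links, the vertices $y_{-1},\ldots,y_h$, and the
subpath $P[q_{h-1},q]$.
\item[(V2)] If $h\ge2$, then $E$ contains $P[q_{h-2},p_h]$ and avoids the
edge $e=u_{q_1-1}u_{q_1}$.
\end{enumerate}
We call $e$ the \emph{skipped edge}.

\begin{lemma}[Relinking]\label{lem:relink}
Let $(P;f_1,\ldots,f_h)$ be a vine, let $0\le j\le h$, and let $P'$ be a stem
that properly extends $P[0,q_j]$. Let $f$ join the last vertex of $P'$ to a
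vertex of position $p<q_j$, and define $i$ by $q_{i-2}\le p<q_{i-1}$. Then
$(P';f_1,\ldots,f_{i-1},f)$ is a vine, and its ear contains the part of $P'$
from $y_{i-1}$ onward. If $p\ge0$, this ear also contains
$y_{-1},\ldots,y_{i-2}$ and $P[q_{i-2},p]$, and it avoids the edge
$u_{q_1-1}u_{q_1}$.
\end{lemma}

\begin{proof}
We have $i-1\le j$, so \eqref{eq:vine} holds for the new links. If $p\ge0$,
then $i\ge2$. Now apply (V1) and (V2).
\end{proof}

A $\Gamma$-rainbow vine is \emph{optimal} if $q$ is maximum among all
$\Gamma$-rainbow vines and, subject to this, $h$ is minimum. For an optimal
vine, put
\[
 u=u_q,\qquad T=P[q_{h-1},q],\qquad U=W\setminus V(P).
\]
Let $b$ be the color of $f_h$. A color of $\Gamma$ is \emph{unused} if it does
not occur on the vine, and \emph{free} if it is unused or equal to $b$.
Let $k$ be the number of unused colors. The vine has $q+h$ edges, and $E$
contains the $h$ vertices $y_{-1},\ldots,y_{h-2}$ in addition to $T$. Hence
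\begin{equation}\label{eq:counts}
 |U|=k+h+|W|-|\Gamma|,\qquad |V(E)|\ge h+|T|,\qquad |T|\ge2.
\end{equation}

\begin{lemma}[The end of an optimal vine]\label{lem:optimal}
Every optimal vine has the following properties.
\begin{enumerate}
\item[(1)] Let $a$ be free. If $h\ge2$ or $|B|=2$, then some
$\Gamma$-rainbow ear has at least $h+|N_a(u)\setminus U|$ vertices.
\item[(2)] Let $P'$ be a stem of length $q+1$ that extends $P[0,q_{h-1}]$.
If $c\in\Gamma$ and $P'+f_1+\cdots+f_{h-1}$ is
$(\Gamma\setminus\{c\})$-rainbow, then all $c$-neighbors of the last vertex
of $P'$ lie in $T\cup U$.
\item[(3)] No rainbow path in unused colors has length at least two, starts at
$u$, ends outside $U$, and has all its internal vertices in $U$.
\item[(4)] Let $k\ge2$, let $a$ be unused, and let $v\in N_a(u)\cap U$. Then at
least $d+k-2$ vertices can be reached from $v$ by rainbow paths inside $U$
whose colors are unused and different from $a$.
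\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $h=1$ and $|B|=2$, then $V(E)=V\setminus U$ contains $u$ and
$N_a(u)\setminus U$. Let $h\ge2$. An $a$-edge from $u$ to a position below
$q_{h-2}$ would give, by Lemma~\ref{lem:relink}, a $\Gamma$-rainbow vine with
the same stem and fewer links. So there is no such edge. If $u$ has an
$a$-neighbor of position below $q_{h-1}$, replace $f_h$ by the $a$-edge to the
last such neighbor; otherwise keep $f_h$. By (V1) and (V2), the ear of the
resulting vine contains $N_a(u)\setminus U$. It also contains the $h$ vertices
$u,y_{-1},\ldots,y_{h-3}$, none of which is in $N_a(u)$.

If (2) or (3) failed, Lemma~\ref{lem:relink}, with $j=h-1$ or $j=h$
respectively, would give a $\Gamma$-rainbow vine with a longer stem. Finally,
(4) follows from (3) and Lemma~\ref{lem:growth}, applied with $x=u$ and the
$k-1$ unused colors other than $a$.
\end{proof}

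\subsection{A long rainbow path with prescribed ends}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $B=\{x,y\}$, and let $\Gamma$ consist of $n-1-(d-t)$ colors. Since
$n\ge d+1$, we have $|\Gamma|\ge t\ge2$. Also $|W|-|\Gamma|=d-t-1$.
Suppose that every $\Gamma$-rainbow ear has at most $t$ vertices.

Choose $a\in\Gamma$ and $v\in N_a(x)\cap W$. If there were no
$\Gamma$-rainbow ear, Lemma~\ref{lem:growth} with $U=W$ and
$\Lambda=\Gamma\setminus\{a\}$ would give $|W|\ge d+|\Gamma|-2$, that is,
$t\le1$. Hence an optimal vine exists. By \eqref{eq:counts},
\[
 |U|=k+h+d-t-1,\qquad h+2\le h+|T|\le t.
\]
By Lemma~\ref{lem:optimal}(1), every free color joins $u$ to at least
$h+d-t\ge1$ vertices of $U$. In particular $k\ge1$, and some $v\in U$ is
joined to $u$ in an unused color.

If $k=1$, extend the stem to $v$. Lemma~\ref{lem:optimal}(2) with $c=b$ gives
\[
 d\le|T|+|U|-1\le(t-h)+(h+d-t)-1=d-1.
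\]
If $k\ge2$, Lemma~\ref{lem:optimal}(4) gives $|U|\ge d+k-2$, so $h\ge t-1$.
Both conclusions are impossible.
\end{proof}

\section{Ears of a longest rainbow cycle}\label{sec:ears}

In this section every member is $2$-connected and $C$ is a longest rainbow
cycle, of length $\ell\le2d-1$. We take $B=V(C)$ and let $\Gamma$ be the set
of colors not on $C$. We assume that $W=V\setminus B$ is nonempty and that
$\delta(v)\ge d$ for $v\in W$. The number of members is arbitrary. An
\emph{arc} is a subpath of $C$, and $\dist$ denotes distance along $C$.

\begin{lemma}[Arc replacement]\label{lem:replace}
Let $Q$ be a rainbow ear and $A$ an arc with the same ends. If each color of
$Q$ lies in $\Gamma$ or occurs on $A$, then $Q$ is no longer than $A$.
In particular, a $\Gamma$-rainbow ear with ends $x,x'$ has length at most
$\dist(x,x')\le d-1$, and so has at most $d$ vertices.
\end{lemma}

\begin{proof}
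Replacing $A$ by $Q$ turns $C$ into another rainbow cycle.
\end{proof}

\begin{lemma}[Neighbors outside the vine]\label{lem:escape}
In an optimal vine, every free color, with at most one exception, joins $u$
to $U$. If $h\ge2$, then $|N_a(u)\cap U|\ge h$ for every free color $a$.
\end{lemma}

\begin{proof}
For $h\ge2$, combine Lemmas~\ref{lem:optimal}(1) and~\ref{lem:replace}.
Let $h=1$. The ear $E$ has $q+2$ vertices, so $q\le d-2$. Suppose that two
free colors $a,a'$ both fail to join $u$ to $U$. Number the vertices of $C$
consecutively as $0,\ldots,\ell-1$, starting at $u_0$. Let $X$ and $Y$ be the
sets of $a$-neighbors and $a'$-neighbors of $u$ on $C-u_0$. Each has size at
least $d-q$. By Lemma~\ref{lem:replace}, both lie in the interval
$[q+1,\ell-q-1]$. Moreover, $X+1$ and $Y$ are disjoint, since otherwise $u$
could be inserted into $C$ with colors $a,a'$. Hence
$2(d-q)\le\ell-2q$, contrary to $\ell\le2d-1$.
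\end{proof}

We also need a count that involves no colors.

\begin{lemma}[Spacing]\label{lem:spacing}
Let $s\ge2$ and $q\ge1$, and let $X,Y$ be sets of at least $s$ vertices on a
cycle of length $\ell<2(s+q)$. Suppose that distinct vertices $x\in X$ and
$y\in Y$ are always at distance at least $q+1$. Then $X=Y$, this set has
exactly $s$ elements, and two of them are the ends of an arc of length $q+1$.
\end{lemma}

\begin{proof}
The set $X\cup Y$ cuts the cycle into $|X\cup Y|$ arcs. Call such an arc
\emph{long} if one end lies in $X$ and the other in $Y$. If there are $g$ long
arcs, then $\ell\ge|X\cup Y|+gq$. Orient the cycle and put $r=|X\cap Y|$.
A long arc starts at every vertex of $X\cap Y$. Each of $X\setminus Y$ and
$Y\setminus X$, if nonempty, also contains the first vertex of a long arc.

If both differences are nonempty, then
$\ell\ge2s-r+(r+2)q\ge2(s+q)$. We may therefore assume $X\subseteq Y$.
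If $|Y|>s$, then $g\ge s+1$, so $\ell\ge(s+1)(q+1)\ge2(s+q)$. Thus $X=Y$ has
size $s$, and all $s$ arcs are long. They cannot all have length at least
$q+2$, since $s(q+2)\ge2(s+q)$.
\end{proof}

\section{The low-degree obstruction}\label{sec:obstruction}

Suppose that $\G$ and $C$ form a counterexample to
Theorem~\ref{thm:obstruction}, and put $d=\lfloor\ell/2\rfloor+1$. Then the
assumptions of Section~\ref{sec:ears} hold. Since $\G$ has $n$ members,
\[
 |\Gamma|=|W|=n-\ell\ge2.
\]
Claim~1 provides an optimal vine. Claims~2 and~3 show that it uses every color
of $\Gamma$, and Claim~4 shows that it has only one link. A single vertex then
lies outside $C$ and the vine. We finish by inserting this vertex into another
longest rainbow cycle.

\subsection{The first ear}

\paragraph{Claim 1: an ear exists.}
There is a $\Gamma$-rainbow ear.

\begin{proof}
Suppose not, and fix $a\in\Gamma$. Since $G_a$ is $2$-connected and
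$|B|,|W|\ge2$, it has disjoint edges $zv$ and $z'v'$ with $z,z'\in B$ and
$v,v'\in W$. Apply Lemma~\ref{lem:growth} to $v$ with $x=z$, $U=W$ and
$\Lambda=\Gamma\setminus\{a\}$. It gives at least $d+|W|-2$ reachable vertices.
Hence $d=2$, and every vertex of $W$ is the end of a $\Gamma$-rainbow stem
beginning with $zv$. The same holds for $z'v'$.

Now $C$ is a triangle $zz'z''$. Let $\alpha$ be the color of $zz'$. As
$G_\alpha-z$ is connected, some $w\in W$ has an $\alpha$-neighbor in
$\{z',z''\}$. If that neighbor is $z'$, the stem from $z$ to $w$ extends to a
rainbow ear longer than the arc $zz'$. If it is $z''$, we may assume $w\ne v$
by the symmetry between $zv$ and $z'v'$. The stem from $z$ to $w$ then extends
to a rainbow ear longer than the arc $zz'z''$. Both cases contradict
Lemma~\ref{lem:replace}.
\end{proof}

Fix an optimal vine, with the notation of Section~\ref{sec:tools}, and write
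$z=u_0$ and $z'=u_{-1}$. By \eqref{eq:counts} and Lemma~\ref{lem:replace},
\begin{equation}\label{eq:tight}
 |U|=k+h,\qquad h+2\le h+|T|\le|V(E)|\le d.
\end{equation}
When $h\ge2$, let $\gamma$ be the color of the skipped edge $e$.

\subsection{Unused colors}

\paragraph{Claim 2: one unused color is impossible.}
We have $k\ne1$.

\begin{proof}
Suppose that $a$ is the only unused color, so the free colors are $a$ and $b$.
Put $S=T\cup U$. By \eqref{eq:tight}, $|S|\le d+1$. Therefore, whenever
Lemma~\ref{lem:optimal}(2) applies, the last vertex of $P'$ is joined in color
$c$ to every other vertex of $S$.

By Lemma~\ref{lem:escape}, some $v\in U$ is joined to $u$ in a free color.
Extend the stem by this edge. It follows that $v$ is joined to all of
$S\setminus\{v\}$ in the other free color. In particular, $uv$ admits that
color too, and we may exchange the roles of the two colors. Thus
\[
 N_a(v)=N_b(v)=S\setminus\{v\}.
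\]
Let $c$ be the color of $u_{q-1}u$, and note that $u_{q-1}\in T$. Consider the
stem
\[
 P'=u_0\cdots u_{q-1}\,v\,u,
\]
with color $a$ on $u_{q-1}v$ and color $b$ on $vu$. Applying
Lemma~\ref{lem:optimal}(2) to $P'$ shows that $vu$ is a $c$-edge. Recolor it
with $c$. Then $(P';f_1,\ldots,f_h)$ is a $\Gamma$-rainbow vine with a stem of
length $q+1$, a contradiction.
\end{proof}

\paragraph{Claim 3: the vine uses every color of $\Gamma$.}
We have $k=0$.

\begin{proof}
Suppose $k\ge2$. By Lemma~\ref{lem:escape}, some unused color $a$ joins $u$ to
$U$. Lemma~\ref{lem:optimal}(4) gives $k+h\ge d+k-2$. Together with
\eqref{eq:tight}, this forces
\begin{equation}\label{eq:equality}
 h=d-2,\qquad V(E)=\{y_{-1},\ldots,y_h\},\qquad |U|=d+k-2.
\end{equation}

We first show that $|N_a(u)\cap U|\ge2$. For $h\ge2$ this is part of
Lemma~\ref{lem:escape}. Let $h=1$, so that $d=3$ and $q=1$. If $u$ has only one
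$a$-neighbor in $U$, then it has two on $C$. There are at least three free
colors, so some free color $a'\ne a$ joins $u$ to a vertex $v\in U$. The set
$\Lambda=\Gamma\setminus\{a,a'\}$ has $k$ elements, and
$|U|=k+1<d+|\Lambda|-1$. By Lemma~\ref{lem:growth} with $x=u$, a
$\Lambda$-rainbow path leads from $v$ through $U$ to a vertex of $C$. Add $uv$
and an $a$-edge from $u$ to a different vertex of $C$. The result is a
$\Gamma$-rainbow ear with at least four vertices, contrary to
Lemma~\ref{lem:replace}.

Given $w\in U$, we can therefore choose $v\in N_a(u)\cap U$ with $v\ne w$.
By Lemma~\ref{lem:optimal}(4) and \eqref{eq:equality}, all of $U$ is reachable
from $v$. So there is a rainbow $u$--$w$ path $Q_w$ in unused colors that has
length at least two and lies in $U\cup\{u\}$.

\emph{The case $h\ge2$.}
The ear $E$ contains $u_{p_2}$, and $0\le p_2<q_1$. Thus \eqref{eq:equality}
gives $p_2=0$, that is, $f_2=zy_2$. Since $G_\gamma-u$ is connected, there is a
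$\gamma$-edge $wx$ with $w\in U$ and $x\notin U\cup\{u\}$.

If $x\in B\setminus\{z\}$, follow $f_2$, $P[q_2,q]$, $Q_w$ and $wx$ in turn.
This ear avoids $e$, so it is $\Gamma$-rainbow. It contains $z$, $x$, the
vertices $y_2,\ldots,y_h$, and at least two vertices of $U$. It therefore has
at least $h+3=d+1$ vertices.

Otherwise $x=u_p$ with $0\le p<q$. Apply Lemma~\ref{lem:relink} to the stem
$P\cup Q_w$ and the edge $wx$. The new ear avoids $e$, so it is
$\Gamma$-rainbow, and it contains $y_{-1},\ldots,y_h$ and $w$. It too has at
least $d+1$ vertices. Both possibilities contradict Lemma~\ref{lem:replace}.

\emph{The case $h=1$.}
Here $E=zuz'$, $\ell\in\{4,5\}$ and $\dist(z,z')=2$. Write
$C=z_0z_1\cdots z_{\ell-1}z_0$ with $z_0=z$ and $z_2=z'$, and let $\alpha$ be
the color of $z_0z_1$. Since $G_\alpha-u$ is connected, there is an
$\alpha$-edge $wx$ with $w\in U$ and $x\in B$. If $x\in\{z_1,z_2,z_3\}$, add
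$zu$ to the path $Q_w+wx$. Otherwise $x\in\{z_0,z_{\ell-1}\}$, and we add
$z'u$. In either case we obtain a rainbow ear of length at least four. Its ends
are joined by an arc of length at most three that contains $z_0z_1$. This
contradicts Lemma~\ref{lem:replace}.

Hence $k\le1$, and Claim~2 gives $k=0$.
\end{proof}

\subsection{Vines without unused colors}

\paragraph{Claim 4: the vine has one link.}
We have $h=1$.

\begin{proof}
Suppose $h\ge2$. By Claim~3, $|U|=h$. Minimality of $h$ shows that $u$ has no
$b$-neighbor of position below $q_{h-2}$. We may assume that $f_h$ joins $u$ to
its last $b$-neighbor $u_p$ with $p<q_{h-1}$. Then $N_b(u)$ is contained in
\[
 S=U\cup P[q_{h-2},p]\cup(T\setminus\{u\}).
\]
The ear $E$ contains $S\setminus U$ and the $h$ further vertices
$u,y_{-1},\ldots,y_{h-3}$. Hence $d\ge|V(E)|\ge|S|\ge|N_b(u)|\ge d$, and so
\begin{equation}\label{eq:rigid}
\begin{gathered}
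 N_b(u)=S,\qquad |S|=|V(E)|=d,\\
 V(E)=\{y_{-1},\ldots,y_{h-3}\}\cup P[q_{h-2},p]\cup T.
\end{gathered}
\end{equation}

Let $c$ be the color of $u_{q-1}u$. We claim that $N_c(u)=S$ as well. Since
$u_{q-1}\in S$, we may delete $f_h$ and recolor $u_{q-1}u$ with $b$, leaving
$c$ for a new last link. A $c$-edge from $u$ to a position below $q_{h-2}$
would then give a $\Gamma$-rainbow vine with fewer links. A $c$-edge $uu_j$
with $p<j<q_{h-1}$ would give one whose ear contains $V(E)\cup\{u_j\}$. Both
are impossible. Thus $N_c(u)\subseteq S$, and equality follows from $|S|=d$.

Return to the original coloring and fix $v\in U$. The edge $uv$ admits both $b$
and $c$, which are the colors of the two edges of $E$ at $u$. The color
$\gamma$ does not occur on $E$. We exclude three kinds of $\gamma$-neighbors
of $v$.

\emph{The vertex $u_{q-1}$.}
If $vu_{q-1}$ is a $\gamma$-edge, replace the edge $u_{q-1}u$ of $E$ by
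$u_{q-1}vu$, in colors $\gamma,c$. This gives a $\Gamma$-rainbow ear with
$d+1$ vertices.

\emph{The vertices $u_j$ with $0\le j<q_{h-2}$ or $p\le j<q_{h-1}$.}
If $vu_j$ is a $\gamma$-edge, extend $P$ by $uv$ in color $b$, and apply
Lemma~\ref{lem:relink} to $vu_j$. The new ear uses neither $f_h$ nor $e$, so it
is $\Gamma$-rainbow. By \eqref{eq:rigid}, it contains $V(E)\cup\{v\}$. Again it
has more than $d$ vertices.

\emph{The vertices $x\in B\setminus\{z,z'\}$.}
Suppose that $vx$ is a $\gamma$-edge. The vertex $u$ splits $E$ into two paths,
one avoiding color $b$ and the other avoiding color $c$. Extend each by $uvx$,
using the avoided color on $uv$. We obtain $\Gamma$-rainbow ears from $z$ to
$x$ and from $z'$ to $x$, of total length $(d-1)+4$. By
Lemma~\ref{lem:replace},
\[
 \dist(z,x)+\dist(z',x)\ge d+3.
\]
But $E$ has length $d-1$, so both arcs between $z$ and $z'$ have length at
least $d-1$, and therefore at most $d$. One of them contains $x$, a
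contradiction.

It follows that
\[
 N_\gamma(v)\subseteq\bigl(S\cup\{u,z'\}\bigr)\setminus\{v,u_p,u_{q-1}\}.
\]
The three removed vertices are distinct elements of $S$. Thus
$|N_\gamma(v)|\le d-1$, contrary to $v\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By Claims~3 and~4, the vine is an ear $zu_1\cdots u_qz'$ that uses every color
of $\Gamma$, and $U$ consists of one vertex $v$. Let $a$ be the color of
$zu_1$, and recall that $b$ is the color of $u_qz'$. Put
\[
 X=N_a(u_1)\cap B,\qquad Y=N_b(u_q)\cap B,\qquad s=d-q\ge2.
\]
As $|W|=q+1$, both $X$ and $Y$ have at least $s$ elements. For distinct
$x\in X$ and $y\in Y$, the ear $xu_1\cdots u_qy$ is $\Gamma$-rainbow, so
$\dist(x,y)\ge q+1$. By Lemma~\ref{lem:spacing}, $X=Y$ has size $s$, and some
$x,y\in X$ are the ends of an arc $A$ of length $q+1$. Since $|Y|=d-q$, the
vertex $u_q$ is joined in color $b$ to all other vertices of $W$, including
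$v$.

Let $\alpha$ and $\beta$ be the colors of the edges of $A$ at $x$ and at $y$.
They are distinct because $q+1\ge2$. If $v$ had an $\alpha$-neighbor $x'$ in
the interior of $A$, then the rainbow ear $xu_1\cdots u_qvx'$ would be longer
than the part of $A$ from $x$ to $x'$. This contradicts
Lemma~\ref{lem:replace}. Since $y\in X$, the same argument shows that $v$ has
no $\beta$-neighbor in the interior of $A$.

Replace $A$ by $xu_1\cdots u_qy$. We obtain a rainbow cycle $C'$ of length
$\ell$ that uses neither $\alpha$ nor $\beta$. The only vertices outside $C'$
are $v$ and the internal vertices of $A$. Hence $N_\alpha(v)$ and $N_\beta(v)$
both lie on $C'$. Their sizes sum to at least $2d>\ell$, so some
$\alpha$-neighbor of $v$ is immediately followed on $C'$ by a $\beta$-neighbor.
Inserting $v$ between them gives a rainbow cycle of length $\ell+1$, contrary
to the choice of $C$.
\end{proof}

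\section{The number of members}\label{sec:few}

To prove Theorem~\ref{thm:few}, we find a vine that cannot be extended and uses
only $O(d)$ colors. Lemma~\ref{lem:layers} then bounds the number of remaining
colors. We keep the vine small by discarding early parts of its stem, and this
requires a slightly wider definition.

In an \emph{extended vine}, the first link is replaced by a path $F$ from a
vertex $u_{-1}\in B\setminus\{u_0\}$ to $y_1$. The internal vertices of $F$, if
any, lie in $W\setminus V(P)$ and have position $-1$. The ear is constructed
as before, with $F$ in place of $f_1$, and (V1) and (V2) still hold.
Lemma~\ref{lem:relink} also remains valid. The only new situation is that $f$
ends at an internal vertex of $F$, and then the new first link follows $F$ from
$u_{-1}$ to that vertex and continues along $f$. We put
$U=W\setminus(V(P)\cup V(F))$.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
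A rainbow cycle exists. To see this, take an edge $xx'$ of $G_m$ and put
$B=\{x,x'\}$. Lemma~\ref{lem:layers}, with $U=V\setminus B$ and the other $m-1$
colors, gives a rainbow $x$--$x'$ path of length at least two.

Suppose that a longest rainbow cycle $C$ has length $\ell<\min\{2d,n\}$, and
use the notation of Section~\ref{sec:ears}. We have $|\Gamma|>3n/(d+1)+2$.
Hence Lemma~\ref{lem:layers}, applied with $U=W$ to a vertex of $C$ joined to
$W$ in a color of $\Gamma$, gives a $\Gamma$-rainbow ear.

We shall find a $\Gamma$-rainbow extended vine, with last vertex $u$ and $k$
unused colors, that has two properties.
\begin{enumerate}
\item[(a)] Its stem has length $q\le3(d-1)$.
\item[(b)] If $k\ge2$, then the hypotheses of Lemma~\ref{lem:layers} hold for
$x=u$, the set $U$, and the unused colors.
\end{enumerate}
In any $\Gamma$-rainbow extended vine, $E_i$ is a $\Gamma$-rainbow ear
containing $P[q_{i-1},q_i]$. Thus Lemma~\ref{lem:replace} gives
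\begin{equation}\label{eq:segments}
 q_i-q_{i-1}\le d-1\qquad(1\le i\le h).
\end{equation}
Call such a vine \emph{deep} if $q-q_1\ge d$.

\emph{No deep vine exists.}
Take an optimal vine in the sense of Section~\ref{sec:tools}. It is not deep,
so \eqref{eq:segments} gives $q\le2(d-1)$. Property (b) follows from
Lemmas~\ref{lem:escape} and~\ref{lem:optimal}(3).

\emph{A deep vine exists.}
The subpath $P[q_1,q]$ of a deep vine has more than $d$ vertices, so it lies in
no $\Gamma$-rainbow ear. This has two consequences. First, $h\ge3$ by (V1).
Second, suppose that Lemma~\ref{lem:relink} is applied with $P'\supseteq P$ and
produces a $\Gamma$-rainbow extended vine. Then $i\ge3$, so the first two links
are retained and the new vine is again deep.

Let $|F|$ denote the length of $F$. Choose a deep vine with $\lambda=|F|+p_2$
maximum, then with $q$ maximum, and then with $h$ minimum. By the second
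consequence, relinking as above preserves $\lambda$. It can therefore neither
lengthen the stem nor keep the stem and reduce the number of links. These are
the only facts about optimality used in Lemma~\ref{lem:optimal}(1) and~(3), so
both statements hold for our vine. The first gives
$|N_a(u)\setminus U|\le d-h$ for each unused color $a$, so $a$ joins $u$ to
$U$. Together with the second, this proves (b).

For (a), form another extended vine from the same edges. Its stem starts at
$u_{-1}$, follows $F$, and then follows $P[q_1,q]$. Its first link is the path
$u_0\cdots u_{p_2}y_2$, and its other links are $f_3,\ldots,f_h$. It is
$\Gamma$-rainbow, and its value of $\lambda$ is
\[
 (p_2+1)+(|F|+p_3-q_1)>|F|+p_2.
\]
Hence it is not deep, which means that $q-q_2\le d-1$. Now
\eqref{eq:segments} gives (a).

In both cases all links lie on the ear $E$, so together they have at most $d-1$
edges. By (a), the vine uses at most $4(d-1)$ colors. By (b) and
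Lemma~\ref{lem:layers}, $k\le3n/(d+1)+2$. Therefore
\[
 m\le(2d-1)+4(d-1)+\frac{3n}{d+1}+2<\frac{3n}{d+1}+6d,
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
The upper bounds are Corollary~\ref{cor:dirac} and Theorem~\ref{thm:few}, and
clearly $\mu(n,d)\ge2d$. Put $r=\lfloor n/(d+1)\rfloor$. It remains to show
that $\mu(n,d)\ge3r$. For $d=2$, identical copies of an $n$-cycle give
$\mu(n,2)\ge n\ge3r$. For $d\ge3$ and $r\le2$, we have $3r\le2d$.

Let $d,r\ge3$. Partition $V$ into $r$ parts whose sizes differ by at most one.
Each part has at least $d+1$ and at most $d+1+\lceil d/3\rceil\le2d-1$
vertices. On the $i$th part, take a complete graph with one edge $a_ib_i$
removed. Add the edges $b_ia_{i+1}$, with indices modulo $r$. The resulting
graph is Hamiltonian, hence $2$-connected, and has minimum degree at least $d$.

A cycle of length at least $2d$ does not fit inside one part. It must therefore
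use all $r$ added edges and at least two edges inside each part. So fewer than
$3r$ identical copies of this graph contain no rainbow cycle of length at least
$2d$.
\end{proof}

\section{Concluding remarks and open problems}

Corollary~\ref{cor:dirac} and Theorem~\ref{thm:path} show that the bounds of
Dirac and of Erd\H{o}s and Gallai hold unchanged in graph systems. The $n$
members in Corollary~\ref{cor:dirac} are all needed when $n\le2d$ and when
$d=2$. Between these extremes, Corollary~\ref{cor:mu} leaves an additive gap of
order $d$. We have not optimized the coefficient $6$, and the exact value of
$\mu(n,d)$ remains open.

Degree sums suggest a second problem. Suppose that $\G$ has $n$ members, each
$2$-connected, and that in each member any two nonadjacent vertices have degree
sum at least $s$. Must $\G$ contain a rainbow cycle of length at least
$\min\{s,n\}$? The case $s\ge n$ is the rainbow Ore theorem
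\cite{LLWW,ZhangYou}. For $s<n$, Theorem~\ref{thm:obstruction} shows that in a
counterexample every longest rainbow cycle misses a vertex $v$ with
$\delta(v)<s/2$. Our argument does not exclude this possibility, because it
uses degrees at only one end of the vine.

\end{document}
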